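\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\classP}{\mathbf P}
\newcommand{\PSPACE}{\mathbf{PSPACE}}
\newcommand{\sharpP}{\mathbf{\#P}}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm d}
\newcommand{\Push}{\mathsf{Push}}
\newcommand{\Body}{\mathsf{Body}}
\newcommand{\Read}{\mathsf{Read}}
\newcommand{\Load}{\mathsf{Load}}
\newcommand{\Frame}{\mathsf{Frame}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\val}[1]{\langle #1\rangle}

\title{Finite-State Ordinary Differential Equations are\\ Polynomial-Space Complete}
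\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawamura proved that a scalar initial value problem with a Lipschitz continuous, polynomial-time computable right-hand side can have a polynomial-space complete solution. We show that polynomial time can be replaced by a finite automaton that reads the digits of its arguments once. The right-hand side can even be a signed sum of terms $\min(a(t),\varphi(y))$, where $a$ and $\varphi$ are finite-state functions of one variable. By contrast, a right-hand side $a(t)\varphi(y)$, or a continuously differentiable finite-state one, always gives a polynomial-time solution. The main idea is that integration over a short time shifts a string of digits, which a finite automaton cannot do by itself. The same construction yields one final value that is hard for all tally languages in polynomial space, and shows that it is undecidable whether the final value is zero.

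\medskip
\noindent\textbf{Keywords:} computable analysis; computational complexity; finite automata; initial value problem; Lipschitz condition; polynomial space; regular real functions.
\end{abstract}

\section{Introduction}

We study the solution $h\colon[0,1]\to[-1,1]$ of
\begin{equation}\label{eq:ivp}
 h(0)=0,\qquad h'(t)=g\bigl(t,h(t)\bigr),\quad t\in[0,1],
\end{equation}
for a Lipschitz continuous $g\colon[0,1]\times[-1,1]\to\R$. Whenever we speak of the solution, it is understood that it stays in $[-1,1]$. If $g$ is polynomial-time computable, then $h$ is polynomial-space computable, as Ko observed \cite{Ko83}. Kawamura \cite{Kaw10} showed that $h$ can be $\PSPACE$-hard, and Kawamura, Ota, R\"osnick and Ziegler \cite{KORZ} showed the same for a continuously differentiable $g$.

In these constructions $g$ does a good deal of computing. It decodes a boolean formula from the digits of $t$, evaluates it, and calculates which digits of $y$ to inspect. With so much power in $g$, plain integration is already $\sharpP$-hard \cite{Fri84}. We ask how much hardness remains when $g$ is computed by a finite automaton. The answer is that integration becomes easy, while the differential equation stays polynomial-space complete.

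Section~\ref{sec:model} describes the model of computation, and Section~\ref{sec:main} states the main theorem and two limits to it. The proof, in Section~\ref{sec:proof}, makes the equation evaluate a tree whose nodes carry strings. Section~\ref{sec:variants} states two results about the final value $h(1)$. Section~\ref{sec:rest} contains the remaining proofs, and Section~\ref{sec:related} turns to related work and open problems.

\section{Real functions, complexity and automata}\label{sec:model}

\subsection{Polynomial time and completeness}

We use the oracle model of computable analysis \cite{Ko91,Kaw10}. A real function on a compact rectangle is \emph{polynomial-time computable} if a Turing machine, with oracle access to approximations of the arguments, approximates the value to within $2^{-m}$ in time polynomial in $m$. Polynomial space is defined in the same way.

A language $L$ \emph{reduces} to $h\colon[0,1]\to\R$ if from a string $u$ one can compute in polynomial time a dyadic rational $t_u$ and a precision $m$ in unary, such that membership of $u$ in $L$ can be decided in polynomial time from $u$ and any approximation of $h(t_u)$ to within $2^{-m}$. This is a special case of the reduction in \cite{Kaw10}. A language reduces to a real number if it reduces to the constant function with that value. We call $h$ \emph{$\PSPACE$-hard} if every language in $\PSPACE$ reduces to it, and \emph{polynomial-space complete} if it is also polynomial-space computable.

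\subsection{Finite-state functions}

\begin{definition}\label{def:fs}
A \emph{transducer} consists of a finite set $Q$, an initial state $q_0\in Q$, and maps $\delta\colon Q\times\{0,1\}^k\to Q$ and $\omega\colon Q\times\{0,1\}^k\to\Z$. It \emph{computes} $G\colon[0,1]^k\to\R$ if for every sequence $d_1,d_2,\ldots\in\{0,1\}^k$,
\[
 G\Bigl(\sum_{i\ge1}d_i2^{-i}\Bigr)=\sum_{i\ge1}\omega(q_{i-1},d_i)\,2^{-i},
 \qquad\text{where } q_i=\delta(q_{i-1},d_i).
\]
Such a $G$ is called \emph{finite-state}. An argument $y\in[-1,1]$ is handled by substituting $y=2z-1$ with $z\in[0,1]$.
\end{definition}

Thus the transducer reads one bit of each argument and immediately writes one signed digit of the value. Each reachable state $q$, taken as the initial state, computes a function $G_q$, and
\begin{equation}\label{eq:selfsimilar}
 G_q\Bigl(\frac{d+z}2\Bigr)=\frac{\omega(q,d)+G_{\delta(q,d)}(z)}2,
 \qquad d\in\{0,1\}^k,\ z\in[0,1]^k.
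\end{equation}

Let $\Omega=\max|\omega|$. On a closed dyadic cube of side $2^{-n}$ the function $G$ varies by at most $2\Omega2^{-n}$. Two points at distance at most $2^{-n}$ lie in such cubes that meet. Hence \emph{every finite-state function is Lipschitz continuous}. It is also polynomial-time computable, since it suffices to run the transducer for $m+O(1)$ steps on approximations of the arguments.

\subsection{Regular sets}

We will obtain our transducers from logical definitions. Encode a vector of reals by the binary expansions of its components, in two's complement, aligned at the binary point and read in parallel. A subset of $\R^k$ is \emph{regular} if a B\"uchi automaton accepts exactly the encodings of its elements. A function is regular if its graph is. The following is standard \cite{BRW,BJW}.

\begin{fact}\label{fact:regular}
If a B\"uchi automaton accepts a set of encodings of points of $[0,1]^k$, the set of these points is regular. Every set that is first-order definable from regular sets, $+$, $<$ and rational constants is regular. Both statements are effective, and emptiness of regular sets is decidable.
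\end{fact}

In particular, we may use minima, maxima, suprema, distances to regular sets and multiplication by rational constants. The next lemma is a form of the known self-similarity of regular sets \cite{CLR}; see also \cite{FHMNT}. We prove the version that we need.

\begin{lemma}\label{lem:transducer}
Every regular Lipschitz continuous function $G\colon[0,1]^k\to\R$ is finite-state, and a transducer for it can be computed from a B\"uchi automaton for its graph.
\end{lemma}

\begin{proof}
Replacing each output $\omega$ by $c\omega+c'$, for integers $c$ and $c'$, turns a transducer for $G$ into one for $cG+c'$. So we may assume that $0\le G\le1$. For a word $\sigma$ of length $n$ over $\{0,1\}^k$, let $0.\sigma$ be the point that it denotes in binary, and put
\[
 m_\sigma=\lfloor2^nG(0.\sigma)\rfloor,\qquad
 G_\sigma(z)=2^nG(0.\sigma+2^{-n}z)-m_\sigma .
\]
By the Lipschitz condition, $|G_\sigma|\le C$ for an integer $C$ independent of $\sigma$. For each integer $j$ with $|j|\le C+1$ and $0\le m_\sigma+j<2^n$, run the B\"uchi automaton on $\sigma$ together with the $n$-bit notation of $m_\sigma+j$. The set of states reached determines the part of the graph of $G_\sigma$ with values in $[j,j+1]$. These parts cover the graph, so there are only finitely many functions $G_\sigma$.

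Take these functions as states. We have $G_{\sigma d}(z)=2G_\sigma((d+z)/2)-\omega$ with $\omega=\lfloor2G_\sigma(d/2)\rfloor$, so the next state and the output $\omega$ depend only on $G_\sigma$ and $d$. The resulting transducer computes $G$ minus the integer $\lfloor G(0)\rfloor$, which we add to every output. By Fact~\ref{fact:regular} we can compute the outputs and test states for equality, so the transducer can be found by search.
\end{proof}

\section{The main result}\label{sec:main}

Kawamura's theorem \cite{Kaw10} provides a polynomial-time computable, Lipschitz continuous $g$ for which the solution of \eqref{eq:ivp} is $\PSPACE$-hard. Since finite-state functions have both properties, the following theorem implies his.

\begin{theorem}\label{thm:main}
There is a finite-state function $g\colon[0,1]\times[-1,1]\to\R$ for which the solution $h$ of \eqref{eq:ivp} is polynomial-space complete. Moreover, $g$ can be taken of the form
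\begin{equation}\label{eq:form}
 g(t,y)=\sum_{i=1}^{k}\pm\min\bigl(a_i(t),\varphi_i(y)\bigr),
\end{equation}
where all $a_i$ and $\varphi_i$ are finite-state functions of one variable.
\end{theorem}

In the form \eqref{eq:form}, the automata that read $t$ never see $y$, and conversely. Our proof has $k=25$. Together with Ko's upper bound \cite{Ko83}, the theorem gives the following.

\begin{corollary}
The solution of \eqref{eq:ivp} is polynomial-time computable for every finite-state $g$ if and only if $\classP=\PSPACE$.
\end{corollary}

Two natural ways of restricting $g$ further make the problem easy.

\begin{proposition}\label{prop:easy}
The solution of \eqref{eq:ivp} is polynomial-time computable if
\begin{enumerate}
\item[\textup{(i)}] $g(t,y)=a(t)\varphi(y)$ with $a$ and $\varphi$ finite-state, or
\item[\textup{(ii)}] $g$ is finite-state and continuously differentiable.
\end{enumerate}
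\end{proposition}

Part (i) includes integration and autonomous equations. So, unless $\classP=\PSPACE$, neither argument of $g$ can be dropped from Theorem~\ref{thm:main}. Under the same assumption, part (ii) shows that the theorem cannot be combined with the smoothness obtained in \cite{KORZ}. The proposition is proved in Section~\ref{sec:rest}.

\section{Proof of the theorem}\label{sec:proof}

Section~\ref{sec:rows} introduces a discrete model, states two lemmas about it, and derives the theorem from them. Sections \ref{sec:construction} and \ref{sec:verification} show that the model can be simulated by \eqref{eq:ivp}. Section~\ref{sec:hard} shows that it is hard.

\subsection{Row systems}\label{sec:rows}

Write $[K]=\{0,\dots,K-1\}$. A \emph{node} is a word in $3\{1,2\}^*$. The nodes form a binary tree with root $3$, in which $v$ has children $v1$ and $v2$. A \emph{row system} consists of
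\begin{itemize}
\item an alphabet $\Gamma=\{1,\dots,K-1\}$ with $K\ge6$, whose letters $4$ and $5$ are also written $\top$ and $\bot$;
\item a deterministic finite automaton, whose state $\theta(v)$ after reading $v$ is called the \emph{type} of $v$;
\item a map $f_\theta\colon[K]^6\to\Gamma$ for each type $\theta$.
\end{itemize}
For words $r$, $r'$ over $[K]$ of equal length, let $\Phi_\theta(r,r')$ be the word of that length whose $i$th letter is $f_\theta(r_{i-1},r_i,r_{i+1},r'_{i-1},r'_i,r'_{i+1})$, where letters beyond the ends count as $0$. For $N\ge1$ we attach a \emph{row} $W_N(v)\in\Gamma^N$ to each node of length at most $N$:
\begin{equation}\label{eq:rows}
 W_N(v)=\begin{cases}
  \Phi_{\theta(v)}(v,v)&\text{if }|v|=N,\\
  \Phi_{\theta(v)}\bigl(W_N(v1),W_N(v2)\bigr)&\text{if }|v|<N.
 \end{cases}
\end{equation}
Let $e(N)=(N+2)(2N+3)+1$.

\begin{lemma}\label{lem:simulation}
From a row system one can compute a power of two $b\ge256$ and a transducer for a function $g$ of the form \eqref{eq:form}, such that the solution $h$ of \eqref{eq:ivp} has the following properties.
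\begin{enumerate}
\item[\textup{(a)}] For each node $v$ with $|v|\le N$ there is a dyadic rational $t_{N,v}$, computable from $N$ and $v$ in time polynomial in $N$, such that $W_N(v)$ can be computed in time polynomial in $N$ from $N$, $v$ and any approximation of $h(t_{N,v})$ to within $b^{-e(N)}$.
\item[\textup{(b)}] $\displaystyle h(1)=\sum_{N\ge1}\ \sum_{i\,:\,W_N(3)_i=\top}b^{-e(N)-2i}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:hard}
There is a row system with the following property. From a quantified boolean formula $u$ one can compute in polynomial time a number $N$ in unary and a node $v$ with $|v|\le N$, such that $u$ is true if and only if $W_N(v)$ begins with $\top$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:simulation} to the row system of Lemma~\ref{lem:hard}. By (a), the $\PSPACE$-complete problem of evaluating quantified boolean formulas reduces to $h$. The upper bound is Ko's \cite{Ko83}.
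\end{proof}

\subsection{The differential equation}\label{sec:construction}

From \cite{Kaw10} we take two ideas: high digits of the solution control changes in much lower digits, and a mirror image of a piece of $g$ undoes its effect. There are two new difficulties. A finite automaton cannot move a string to a distant position, and it cannot count up to the position where a given string is stored.

The equation itself solves the first difficulty. If the automaton writes a string into the digits of $h'$, and this speed is kept for a time $b^{-S}$, then the string is added to $h$ shifted by $S$ places in base $b$. For the second difficulty, we erase every intermediate result as soon as it has been used, as in Bennett's reversible computation \cite{Ben73}. The string to be read is then always the first one after the name of the current node.

Fix a row system and a power of two $b\ge4K^2$. From now on, $0.\sigma$ denotes a number written in base $b$. An automaton reads one such digit as a group of bits. For a word $r=r_1\dots r_n$ over $[K^2]$, let
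\[
 \val r=\sum_{i=1}^nr_ib^{-2i}\le\frac1{2b},
 \qquad B(r)=0r_1\,0r_2\cdots0r_n\,00 .
\]
Thus the digit string $0^PB(r)$ denotes $b^{-P}\val r$. Arithmetic on words is done letter by letter.

\paragraph{Functions of $y$.}
The next lemma turns an automaton on digit strings into a real function. The formula in its proof is McShane's extension \cite{McS34}.

\begin{lemma}\label{lem:reading}
Let $X$ be a prefix-free set of strings over $[K^2]$, and let $\sigma\mapsto\sigma^*$ be a length-preserving map from $X$ to strings over $[K^2]$. Suppose that the pairs $(\sigma,\sigma^*)$, read in parallel, form a regular language. Suppose also that whenever $\sigma,\tau\in X$ agree in their first $n+2$ digits, $\sigma^*$ and $\tau^*$ agree in their first $n$ digits. Then there is a regular Lipschitz continuous $\varphi\colon\R\to[0,1]$ such that
\[
 \varphi(y)=0.\sigma^*\qquad\text{whenever }\sigma\in X\text{ and }|y-0.\sigma|\le b^{-|\sigma|-1}.
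\]
\end{lemma}

\begin{proof}
Let $J_\sigma$ be the interval of these $y$, and define
\[
 \varphi(y)=\max\Bigl\{0,\ \sup_{\sigma\in X}\bigl(0.\sigma^*-2b^3\dist(y,J_\sigma)\bigr)\Bigr\}.
\]
This function is Lipschitz continuous. It is regular by Fact~\ref{fact:regular}, because the triples $(0.\sigma,b^{-|\sigma|-1},0.\sigma^*)$ form a regular set.

Distinct $\sigma,\tau\in X$ first differ at some position $i\le\min(|\sigma|,|\tau|)$. All digits are less than $b/4$, so $|0.\sigma-0.\tau|\ge\frac34b^{-i}$, and $\dist(J_\sigma,J_\tau)\ge\frac12b^{-i}$. On the other hand, $|0.\sigma^*-0.\tau^*|\le b^{3-i}$. Hence for $y\in J_\sigma$ the supremum is attained at $\sigma$.
\end{proof}

For a node $v$ and a nonempty word $r$ over $\{1,\dots,K^2-1\}$, put $w=\Phi_{\theta(v)}(r\bmod K,\lfloor r/K\rfloor)$, and let
\[
 O(v,r)=\begin{cases}
  w&\text{if $v$ ends in $1$},\\
  Kw&\text{if $v$ ends in $2$},\\
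  \text{the $0/1$ word marking the letters $\top$ of $w$}&\text{if }v=3 .
 \end{cases}
\]
We apply Lemma~\ref{lem:reading} to the following three maps, in which $n,n'\ge0$ and $v$, $r$ range over all nodes and words as above:
\begin{align*}
 0^n3&\ \longmapsto\ 0^n1,\\
 0^nB(v)&\ \longmapsto\ 0^nB\bigl((K+1)v\bigr),\\
 0^nB(v)\,0^{n'}B(r)&\ \longmapsto\ 0^{\,n+2|v|+2+n'}B\bigl(O(v,r)\bigr).
\end{align*}
To check the hypotheses, scan a string from the left. The first nonzero digit opens a block, the first zero at an even distance from that digit closes it, and the next nonzero digit opens the next block. Each string in the last two domains ends exactly when its first, respectively second, block closes. So the domains are prefix-free and regular. In the third map, the type and last letter of $v$ are known before $r$ begins. Each output digit then depends only on the input digits at the same position and two places to either side.

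Let $\lambda$ be $b^3$ times the first of the resulting functions, and let $\alpha$ and $\beta$ be the second and the third.

\paragraph{Functions of $t$.}
A \emph{slot} is an interval $[0.\tau,\,0.\tau+b^{-|\tau|}]$ with a sign. Its direction is from left to right if the sign is positive, and from right to left otherwise. It has $b$ equal subslots, numbered $0,\dots,b-1$ in its direction. A \emph{frame} for a node $v$ with sign $\varepsilon$ consists of five consecutive slots. Listed in the direction given by $\varepsilon$, their kinds and signs are
\[
 (\text{push},\varepsilon),\quad(\text{body},\varepsilon),\quad(\text{read},\varepsilon),\quad(\text{body},-\varepsilon),\quad(\text{push},-\varepsilon).
\]
We lay out the time interval by two rules.
\begin{itemize}
\item For each $N\ge1$, the five slots of length $b^{-N-3}$ that fill $[b^{-N-3},6b^{-N-3}]$ form a positive frame for the root. We call it the $N$th \emph{root frame}.
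\item In each body for a node $v$, subslot $0$ is a \emph{load} slot, subslots $1$--$5$ form a frame for $v1$, and subslots $6$--$10$ form a frame for $v2$. All three have the sign of the body. The other subslots are unused.
\end{itemize}
The second rule is applied without end. Push, read and load slots are never subdivided, so their interiors are disjoint.

The \emph{tent} on a slot $I$ of sign $\varepsilon$ is the function $2\varepsilon\dist(t,\partial I)$. Let $a_{\mathrm R}$ be the tent on each read slot, and $a_{\mathrm L}$ the tent on each load slot. Let $a_{\mathrm P}$ be $2c$ times the tent on each push slot whose node ends in the letter $c$. Elsewhere these three functions are zero. They are Lipschitz continuous. They are also regular, since a finite automaton reading $\tau$ can keep track of the kind and sign of the slot and the last letter of its node.

If $u$ is the tent on a positive slot $I$ of length $\ell$, then for every continuous $F$,
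\begin{equation}\label{eq:tent}
 \int_IF(u(t))\,\dd t=\int_0^\ell F(z)\,\dd z .
\end{equation}

\paragraph{The right-hand side.}
For $z,\Lambda,A\ge0$, define the \emph{pulse}
\[
 \Pi(z;\Lambda,A)=\min(z,\Lambda+A)-\min(z,\Lambda)-\min(z,2\Lambda+A)+\min(z,2\Lambda),
\]
and extend it to an odd function of $z$. For $z\ge0$ it is the difference of two ramps of height $A$, starting at $\Lambda$ and at $2\Lambda$. Hence $0\le\Pi(z;\Lambda,A)\le z$ for $z\ge0$, and
\begin{equation}\label{eq:pulse}
 \Pi(z;\Lambda,A)=0\ \text{ if }|z|\le\Lambda,
 \qquad
 \int_0^\ell\Pi(z;\Lambda,A)\,\dd z=\Lambda A\ \text{ if }\ell\ge2\Lambda+A .
\end{equation}
Now let
\begin{equation}\label{eq:g}
\begin{split}
 g(t,y)=a_{\mathrm P}(t)&+\Pi\bigl(a_{\mathrm R}(t);\lambda(y),\beta(y)\bigr)\\
 &+\Pi\bigl(a_{\mathrm L}(t);\lambda(y)/b,\,b\alpha(y)\bigr)
 -\Pi\bigl(a_{\mathrm L}(t);\lambda(y),\alpha(y)\bigr).
\end{split}
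\end{equation}
Split $a_{\mathrm R}$ and $a_{\mathrm L}$ into positive and negative parts, and write $a_{\mathrm P}=\min(a_{\mathrm P},1)$. This puts $g$ in the form \eqref{eq:form} with $25$ terms. The function $g$ and all the functions in these terms are regular and Lipschitz continuous. So they are finite-state by Lemma~\ref{lem:transducer}, and every step has been effective.

On a push, read or load slot of length $\ell$ we have $|g|\le6\ell$, and $g$ is zero for all other $t$. In particular $|g|<1$, so $h$ stays in $[-1,1]$.

\subsection{Following the solution}\label{sec:verification}

\begin{proof}[Proof of Lemma~\ref{lem:simulation}]
Formula \eqref{eq:g} defines a Lipschitz continuous function on all of $[0,1]\times\R$. So each time interval determines a bijection of $\R$, which takes the value of a solution at the left end to its value at the right end.

Fix $N$, and consider the slots inside the $N$th root frame. Let $\Push_v$, $\Body_v$, $\Read_v$, $\Load_v$ and $\Frame_v$ be the bijections of the positive slots and frames for $v$. They do not depend on the occurrence chosen. On a negative slot, $g$ is obtained from the positive one by reflecting time and changing the sign, so the bijection is the inverse. Therefore
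\begin{equation}\label{eq:maps}
\begin{split}
 \Frame_v&=\Push_v^{-1}\circ\Body_v^{-1}\circ\Read_v\circ\Body_v\circ\Push_v,\\
 \Body_v&=\Frame_{v2}\circ\Frame_{v1}\circ\Load_v .
\end{split}
\end{equation}

Put
\[
 S=2N+3,\qquad\Lambda=b^{-S},\qquad P_d=(N+2-d)S+1\quad(0\le d\le N).
\]
Thus $P_N=2S+1$, $P_{d-1}=P_d+S$ and $P_0=e(N)$. The slots of a frame for a node of length $d$ have length
\[
 \ell_d=b^{-N-2-d}=b^{N+1-d}\Lambda .
\]
We represent the node $v$ by the number $y_v=b^{-S-1}\val v$. Let $v^-$ be $v$ without its last letter, with $y_{v^-}=0$ for the root. If $v$ has length $d$ and ends in $c$, then \eqref{eq:tent} gives
\begin{equation}\label{eq:push}
 \Push_v(y)=y+c\ell_d^2=y+y_v-y_{v^-}.
\end{equation}
For $|v|\le N$, pack the two arguments of $\Phi_{\theta(v)}$ in \eqref{eq:rows} into one word:
\[
 R(v)=\begin{cases}(K+1)v&\text{if }|v|=N,\\ W_N(v1)+KW_N(v2)&\text{if }|v|<N.\end{cases}
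\]
Let $O(v)=O(v,R(v))$. The word $w$ in the definition of $O(v,R(v))$ is $W_N(v)$. So $R(v)=O(v1)+O(v2)$ when $|v|<N$.

The functions of $y$ take the following values, where $v$ is any node in \eqref{eq:lambda}, and $d=|v|\le N$ in \eqref{eq:alpha} and \eqref{eq:beta}:
\begin{alignat}{2}
 \lambda(y)&=\Lambda&&\text{if }|y-y_v|\le2b^{-2S},\label{eq:lambda}\\
 \alpha(y)&=(K+1)y_v&&\text{if }|y-y_v|\le b^{-P_N},\label{eq:alpha}\\
 \beta(y)&=b^{-P_d}\val{O(v)}\qquad&&\text{if }\bigl|y-y_v-b^{-P_d}\val{R(v)}\bigr|\le b^{-P_{d-1}}.\label{eq:beta}
\end{alignat}
For \eqref{eq:lambda}, use the string $0^{S+2}3$ and note that $|y-3b^{-S-3}|\le5b^{-S-5}\le b^{-S-4}$, since $S\ge5$. For \eqref{eq:alpha}, use $0^{S+1}B(v)$, which has length at most $2S$. For \eqref{eq:beta}, pad this last string with zeros to length $P_d$ and append $B(R(v))$. The result has length $P_d+2N+2=P_{d-1}-1$.

We claim that for every node $v$ of length $d\le N$,
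\begin{alignat}{2}
 \Body_v(y_v+\eta)&=y_v+b^{-P_d}\val{R(v)}+\eta&&\text{if }0\le\eta\le b^{-P_{d-1}},\tag{A$_d$}\\
 \Frame_v(y_{v^-}+\eta)&=y_{v^-}+b^{-P_{d-1}}\val{O(v)}+\eta\qquad&&\text{if }0\le\eta\le\tfrac12b^{-P_{d-1}}.\tag{B$_d$}
\end{alignat}
The number $\eta$ holds the partial results of the ancestors of $v$ and the outputs of the earlier root frames. We first analyse the load slots, and then prove the claims by downward induction on $d$.

\medskip\noindent\emph{Load slots.}
Start at $y_v+\eta$, with $\eta$ as in (A$_d$). The load slot has length $\ell_{d+1}=b^{N-d}\Lambda$. Solve the equation with $\lambda$ and $\alpha$ replaced by the constants $\Lambda$ and $A=(K+1)y_v\le\Lambda/(2b^2)$. By \eqref{eq:tent} and \eqref{eq:pulse}, the first load pulse in \eqref{eq:g} adds $\Lambda A$, because $\ell_{d+1}\ge\Lambda\ge2\Lambda/b+bA$. The second subtracts $\Lambda A$ if $d<N$, and vanishes if $d=N$.

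Each pulse has constant sign, so this solution moves by at most $\Lambda A\le\frac12b^{-P_N}$ in either direction. It therefore stays where \eqref{eq:lambda} and \eqref{eq:alpha} hold, and so it solves the true equation. We get
\begin{equation}\label{eq:load}
 \Load_v(y_v+\eta)=\begin{cases}
  y_v+\eta&\text{if }d<N,\\
  y_v+b^{-P_N}\val{R(v)}+\eta&\text{if }d=N.
 \end{cases}
\end{equation}

\medskip\noindent\emph{Proof of \textup{(A$_N$)}.}
By \eqref{eq:maps} and \eqref{eq:load}, it suffices to show that the frame of each child $vc$ fixes $y_v+\eta'$ for $0\le\eta'\le b^{-P_N}$. The push leads to $y_{vc}+\eta'$. The body for $vc$ has length $\Lambda$, and $|g|\le6\Lambda/b$ on it. So the solution leaves this body at some $y$ with $|y-y_{vc}|\le2b^{-2S}$. By \eqref{eq:lambda}, $\lambda(y)=\Lambda$, which is the length of the read slot. By \eqref{eq:pulse}, $g(t,y)=0$ throughout that slot. Hence $\Read_{vc}$ fixes $y$, and the last two slots of the frame undo the first two.

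\medskip\noindent\emph{\textup{(A$_d$)} implies \textup{(B$_d$)}.}
By \eqref{eq:push} and (A$_d$), the read slot is entered at $y_v+b^{-P_d}\val{R(v)}+\eta$. Solve the equation on this slot with $\lambda$ and $\beta$ replaced by $\Lambda$ and $A=b^{-P_d}\val{O(v)}$. Since $\ell_d\ge b\Lambda\ge2\Lambda+A$, the solution increases monotonically by
\[
 \Delta=\Lambda A=b^{-P_{d-1}}\val{O(v)} .
\]
As $\eta+\Delta\le b^{-P_{d-1}}$, it stays where \eqref{eq:lambda} and \eqref{eq:beta} hold, and so it solves the true equation. By (A$_d$) with $\eta+\Delta$ in place of $\eta$, the map $\Body_v^{-1}$ takes the result to $y_v+\eta+\Delta$. Finally $\Push_v^{-1}$ takes this to $y_{v^-}+\eta+\Delta$.

\medskip\noindent\emph{\textup{(B$_{d+1}$)} implies \textup{(A$_d$)} for $d<N$.}
The load slot changes nothing. We have $\eta\le b^{-P_d-S}$, so
\begin{equation}\label{eq:noise}
 0\le\eta\le\eta+b^{-P_d}\val{O(v1)}\le\tfrac12b^{-P_d}.
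\end{equation}
Thus (B$_{d+1}$) applies first to $v1$ and then to $v2$. The total increase is $b^{-P_d}\val{O(v1)+O(v2)}=b^{-P_d}\val{R(v)}$. This proves the claims.

\medskip\noindent\emph{Proof of \textup{(b)}.}
Write $O_N$ for the word $O(3)$ belonging to $N$, and let $\eta_N=\sum_{M>N}b^{-e(M)}\val{O_M}$ for $N\ge0$. Then $\eta_N\le\frac12b^{-e(N)}$. By (B$_1$), the $N$th root frame takes $\eta_N$ to $\eta_{N-1}$. Outside the root frames $g$ is zero. So the solution with value $\eta_0$ at time $1$ has value $\eta_N$ at time $b^{-N-3}$, for every $N\ge1$. By continuity it has value $0$ at time $0$, so it is $h$. Thus $h(1)=\eta_0$, which is (b).

\medskip\noindent\emph{Proof of \textup{(a)}.}
Let $d=|v|$. Descend from the $N$th root frame to a body for $v$, choosing the positive body in each frame. The right end of this body is
\[
 t_{N,v}=2\ell_1+\sum_{i=2}^d(5v_i-3)\ell_i+\ell_d .
\]
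The solution $h$ enters the root frame at $\eta_N$. By \eqref{eq:noise} and induction along the descent, it enters the frame for $v$ at $y_{v^-}+\eta$ for some $\eta$ with $0\le\eta\le\frac12b^{-P_{d-1}}$. Hence
\[
 h(t_{N,v})=y_v+b^{-P_d}\val{R(v)}+\eta .
\]
The first two terms are multiples of $b^{-P_d-2N}$. Both $\eta$ and the error $b^{-e(N)}$ are at most $b^{-P_d-2N-3}$. So rounding the approximation and subtracting $y_v$ recovers $R(v)$, and one application of $\Phi_{\theta(v)}$ gives $W_N(v)$.
\end{proof}

\subsection{Row systems are hard}\label{sec:hard}

We use the lower levels of the tree to run a Turing machine, and the levels above them to evaluate quantifiers.

Let $M$ be a deterministic one-tape machine. We write a configuration on $N$ cells as a word in $\Gamma^N$. Each letter records a tape symbol and, if the head is there, the state. The letters $1$ and $2$ are input symbols, and $3$ is the left end marker carrying the head in its initial state. The letters $\top$ and $\bot$ are \emph{answers}. The machine writes an answer only in its last step, and the head then disappears. It also disappears if it leaves the $N$ cells. One step of $M$ is a map $\Step$ on $\Gamma^N$ in which each new letter depends only on the three nearest old ones, and which fixes all words without a head.

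For $\circ\in\{\vee,\wedge\}$, let $r\circ r'$ be the word whose $i$th letter is $r_i\circ r'_i$ if both of these letters are answers, and $r_i$ otherwise. The map $\Phi_\circ(r,r')=\Step(r\circ r')$ has the local form required in a row system. We read the letters $1$ and $2$ as false and true.

\begin{lemma}\label{lem:game}
Let $v_0$ be a node and $\psi$ a boolean function of $s$ variables. Suppose that for every $z\in\{1,2\}^s$ and every continuation of the tape by $1$s and $2$s, the machine $M$ started on $v_0z\cdots$ stops within $T$ steps and writes the answer $\psi(z)$ in a fixed cell $j$. Suppose that a row system uses $\Phi_\vee$ at $v_0x$ when $|x|$ is even, and $\Phi_\wedge$ when $|x|$ is odd. If $N\ge|v_0|+s+T$, then $W_N(v_0)$ contains exactly one answer. It is in cell $j$ and equals the value of $\exists z_1\forall z_2\exists z_3\cdots\psi(z_1,\dots,z_s)$.
\end{lemma}

\begin{proof}
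Let $n=|v_0|+s$. We first show that for a descendant $v$ of $v_0$ with $n\le|v|\le N$, the row $W_N(v)$ is the configuration reached in $N-|v|+1$ steps from $v1^{N-|v|}$. This is clear for $|v|=N$. For smaller $|v|$, the rows of the two children come from tapes with the same $z$. If both contain an answer, it is the same answer. So $W_N(v1)\circ W_N(v2)=W_N(v1)$, and one more step is taken.

At $|v|=n$ more than $T$ steps have been taken, and the head has not left the $N$ cells. So $W_N(v_0z)$ has no head, and its only answer is $\psi(z)$, in cell $j$. On each of the $s$ levels above, $\Step$ does nothing, and the answers in cell $j$ are combined by $\vee$ or $\wedge$ as the quantifier requires.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
We may assume that $u$ has the form $\exists z_1\forall z_2\cdots\psi(z_1,\dots,z_s)$. Encode it by a self-delimiting word $\bar u\in\{1,2\}^*$ of even length. Let $M$, on a tape $3\bar uz\cdots$, evaluate $\psi(z)$ and write the answer in the first cell. It treats the letters after $z$ as blanks, and it needs a number $T$ of steps polynomial in $|u|$. Let the row system use $\Phi_\vee$ at nodes of odd length and $\Phi_\wedge$ at nodes of even length. By Lemma~\ref{lem:game}, we can take $v=3\bar u$ and $N=|v|+s+T$.
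\end{proof}

\section{Other versions of the problem}\label{sec:variants}

\subsection{Complexity of the final value}

A \emph{tally} language is a subset of $\{0\}^*$. For each tally language in $\PSPACE$, Kawamura \cite{Kaw10} constructed a polynomial-time computable, Lipschitz continuous $g$ such that the language reduces to the number $h(1)$. This also holds for finite automata, and one equation serves for all languages.

\begin{theorem}\label{thm:tally}
There is a finite-state $g$ of the form \eqref{eq:form} such that every tally language in $\PSPACE$ reduces to $h(1)$.
\end{theorem}

\subsection{Deciding whether the final value is zero}

Every first-order question about regular functions is decidable by Fact~\ref{fact:regular}, and Chaudhuri, Sankaranarayanan and Vardi \cite{CSV} give decision procedures for continuity, roots and minima. These procedures do not extend to differential equations.

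\begin{theorem}\label{thm:undecidable}
No algorithm decides whether $h(1)=0$, given a transducer for a function $g$ of the form \eqref{eq:form} whose solution stays in $[-1,1]$.
\end{theorem}

\section{The remaining proofs}\label{sec:rest}

\subsection{Proof of Theorem~\ref{thm:tally}}

Let $L$ consist of the strings $0^k$ such that $k$ encodes, by Cantor pairing, a triple $(i,n,m)$ for which the $i$th Turing machine accepts $0^n$ in space $m$. Then $L\in\PSPACE$, and every tally language in $\PSPACE$ reduces to $L$ in polynomial time. So it suffices to reduce $L$ to $h(1)$.

From $0^k$ we can compute in polynomial time a formula $\exists z_1\forall z_2\cdots\psi_k(z)$ that is true if and only if $0^k\in L$. Let $M$, on a tape $31^k2z\cdots$, compute $\psi_k(z)$ in time polynomial in $k$ and write the answer in cell $k+2$. At a node that contains a $2$, let the row system use $\Phi_\vee$ or $\Phi_\wedge$ according as the number of letters after the first $2$ is even or odd. At the nodes $31^k$, let it use the map whose $i$th output letter is $r'_i$ if $r'_i$ is an answer, and $r_i$ otherwise.

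By Lemma~\ref{lem:game} there is a polynomial $p$ such that, for $N=p(k)$ and all $j\le k$, the row $W_N(31^j2)$ has exactly one answer. It lies in cell $j+2$ and tells whether $0^j\in L$. The answer for $j=k$ is copied to cell $k+2$ of $W_N(31^k)$. The answers for $j<k$ lie in other cells, so it survives up to the root.

Take $g$ from Lemma~\ref{lem:simulation}. The exponents in part (b) are distinct, because $e(N+1)>e(N)+2N$. So all base-$b$ digits of $h(1)$ are $0$ or $1$, and the digit at position $n=e(p(k))+2k+4$ is $1$ if and only if $0^k\in L$. Rounding an approximation with error at most $b^{-n-1}$ to the nearest multiple of $b^{-n}$ reveals this digit. \qed

\subsection{Proof of Theorem~\ref{thm:undecidable}}

Given a Turing machine, let $M$ treat $1$ and $2$ as blanks, simulate that machine on the empty input, and answer $\top$ if it halts. Use $\Phi(r,r')=\Step(r)$ at every node. Then $W_N(3)$ is the configuration reached in $N$ steps from $31^{N-1}$. It contains $\top$ for some $N$ if and only if the given machine halts. By Lemma~\ref{lem:simulation}(b), we can thus compute a transducer for which $h(1)\ne0$ exactly when the machine halts. \qed

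\subsection{Proof of Proposition~\ref{prop:easy}}

(i) Let $G\colon[0,1]\to\R$ be finite-state, and let $\mu_{q,k}=\int_0^1G_q(z)^k\,\dd z$ for each reachable state $q$. Then $\mu_{q,0}=1$, and \eqref{eq:selfsimilar} gives
\[
 \mu_{q,k}=2^{-k-1}\sum_{d\in\{0,1\}}\sum_{i=0}^k\binom ki\omega(q,d)^{k-i}\mu_{\delta(q,d),i}.
\]
For $1\le k\le m$ this is a block triangular linear system with rational coefficients. Its diagonal blocks are invertible, because the terms with $i=k$ have total weight $2^{-k}<1$. So these moments are rational and can be computed in time polynomial in $m$.

On a dyadic interval of length $2^{-n}$, the function $G$ is a rescaled copy of $\gamma+2^{-n}G_q$, where $q$ and the dyadic rational $\gamma$ are found by running the transducer. Its integral there is $2^{-n}(\gamma+2^{-n}\mu_{q,1})$. Now let $J$ be a closed interval with dyadic endpoints on which $G$ has no zero. There is an $n_0$ such that, on all dyadic subintervals of $J$ with $n\ge n_0$, we have $2^{-n}|G_q|\le|\gamma|/2$, and $|\gamma|$ is bounded away from zero. The integral of $1/G$ over such a subinterval is
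\[
 2^{-n}\sum_{k\ge0}(-2^{-n})^k\gamma^{-k-1}\mu_{q,k},
\]
and this series converges geometrically. An interval with $m$-bit endpoints is a union of $O(m)$ dyadic intervals with $n\ge n_0$. Hence the indefinite integrals of $G$ on $[0,1]$ and of $1/G$ on $J$ are polynomial-time computable.

If $\varphi(0)=0$, then $h=0$. Otherwise, by uniqueness of solutions, $h$ never meets a zero of $\varphi$. So its range lies in a closed interval with dyadic endpoints on which $\varphi\ne0$. There $C(y)=\int_0^y\dd z/\varphi(z)$ is polynomial-time computable, and $|C'|$ is bounded away from zero. Since $C(h(t))=\int_0^ta(\tau)\,\dd\tau$, we can approximate $h(t)$ in polynomial time by bisection.

(ii) The restriction of $g$ to a dyadic square of side $2^{-n}$, magnified by $2^n$, equals a constant plus one of finitely many functions $G_q$. Since the gradient of $g$ is uniformly continuous, the uniform distance from these magnified restrictions to the affine functions tends to zero as $n\to\infty$. Each non-affine $G_q$ has positive distance from the affine functions. So for large $n$ the function $g$ is affine on every square, and being continuously differentiable it is affine. Its values at the corners of the domain are rational, since the outputs there are eventually periodic. Thus \eqref{eq:ivp} is linear with rational coefficients, and $h$ is given by an explicit formula in polynomials and exponentials. \qed

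\section{Related results and open problems}\label{sec:related}

\subsection{Other results}

Table~\ref{tab:results} compares the two models for the right-hand side. For polynomial-time computable $g$ with any fixed number of continuous derivatives, the solution can also be hard for the counting hierarchy \cite{KORZ}.

\begin{table}[ht]
\centering\small
\caption{The worst-case complexity of the solution of \eqref{eq:ivp}.}\label{tab:results}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
Assumption on $g$ & $g$ polynomial-time & $g$ finite-state\\\hline
Lipschitz continuous & $\PSPACE$-complete \cite{Ko83,Kaw10} & $\PSPACE$-complete (Theorem~\ref{thm:main})\\
continuously differentiable & $\PSPACE$-complete \cite{KORZ} & polynomial time (Proposition~\ref{prop:easy})\\
independent of $y$ & $\sharpP$-hard \cite{Fri84} & polynomial time (Proposition~\ref{prop:easy})
\end{tabular}
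\end{table}

The Lipschitz continuity of continuous regular functions was shown in \cite{CSV}. The fact that smoothness forces a function computed by a finite automaton to be affine goes back to Muller \cite{Mul94} and Kone\v cn\'y \cite{Kon04}, and Proposition~\ref{prop:easy}(ii) is an instance of it. Block Gorman et al.\ \cite{BG20} proved that a continuous regular function of one variable is locally affine outside a nowhere dense null set. This applies to all the functions $a_i$ and $\varphi_i$ in \eqref{eq:form}. Integrals of functions given by weighted automata were studied by Culik and Karhum\"aki \cite{CK94}.

\subsection{Simpler equations}

We have not determined the least number of terms in \eqref{eq:form} for which Theorem~\ref{thm:main} holds. In particular, we do not know the complexity of $h'=\min(a(t),\varphi(h))$ when both $a$ and $\varphi$ are finite-state. Our proof uses terms of both signs in two places: to cancel the constant part of a pulse, and to run a computation backwards.

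Our proof also depends on the initial value, since it needs long runs of zeros between the stored rows. It would be interesting to know whether some finite-state equation has $\PSPACE$-hard solutions for a set of initial values of positive measure.

\begin{thebibliography}{99}\small

\bibitem{Ben73} C.~H. Bennett. Logical reversibility of computation. \emph{IBM J. Res. Develop.} 17 (1973), 525--532.

\bibitem{BG20} A.~Block Gorman, P.~Hieronymi, E.~Kaplan, R.~Meng, E.~Walsberg, Z.~Wang, Z.~Xiong and H.~Yang. Continuous regular functions. \emph{Log. Methods Comput. Sci.} 16(1:17) (2020).

\bibitem{BJW} B.~Boigelot, S.~Jodogne and P.~Wolper. An effective decision procedure for linear arithmetic over the integers and reals. \emph{ACM Trans. Comput. Log.} 6 (2005), 614--633.

\bibitem{BRW} B.~Boigelot, S.~Rassart and P.~Wolper. On the expressiveness of real and integer arithmetic automata. In \emph{Proc. ICALP 1998}, LNCS 1443, 152--163.

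\bibitem{CLR} \'E.~Charlier, J.~Leroy and M.~Rigo. An analogue of Cobham's theorem for graph directed iterated function systems. \emph{Adv. Math.} 280 (2015), 86--120.

\bibitem{CSV} S.~Chaudhuri, S.~Sankaranarayanan and M.~Y. Vardi. Regular real analysis. In \emph{Proc. LICS 2013}, 509--518.

\bibitem{CK94} K.~Culik II and J.~Karhum\"aki. Finite automata computing real functions. \emph{SIAM J. Comput.} 23 (1994), 789--814.

\bibitem{FHMNT} J.~N.~Y. Franklin, R.~H\"olzl, A.~Melnikov, K.~M. Ng and D.~Turetsky. Computable classifications of continuous, transducer, and regular functions. arXiv:2010.09499.

\bibitem{Fri84} H.~Friedman. The computational complexity of maximization and integration. \emph{Adv. Math.} 53 (1984), 80--98.

\bibitem{Kaw10} A.~Kawamura. Lipschitz continuous ordinary differential equations are polynomial-space complete. \emph{Comput. Complexity} 19 (2010), 305--332. arXiv:1004.4622.

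\bibitem{KORZ} A.~Kawamura, H.~Ota, C.~R\"osnick and M.~Ziegler. Computational complexity of smooth differential equations. \emph{Log. Methods Comput. Sci.} 10(1:6) (2014).

\bibitem{Ko83} K.~Ko. On the computational complexity of ordinary differential equations. \emph{Inform. and Control} 58 (1983), 157--194.

\bibitem{Ko91} K.~Ko. \emph{Complexity Theory of Real Functions}. Birkh\"auser, 1991.

\bibitem{Kon04} M.~Kone\v cn\'y. Real functions incrementally computable by finite automata. \emph{Theoret. Comput. Sci.} 315 (2004), 109--133.

\bibitem{McS34} E.~J. McShane. Extension of range of functions. \emph{Bull. Amer. Math. Soc.} 40 (1934), 837--842.

\bibitem{Mul94} J.-M. Muller. Some characterizations of functions computable in on-line arithmetic. \emph{IEEE Trans. Comput.} 43 (1994), 752--755.

\end{thebibliography}

\end{document}
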